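\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand\R{{\mathbb R}}

\begin{document}
\title[Pure and full structures without Hodge theory]{On pure and full almost complex structures without Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of A. Fino and A. Tomassini which transfers the type decomposition of the second cohomology of a compact almost complex manifold from forms to currents. It uses neither the Hodge theorem nor the regularization of currents. The same method proves their result under the Hard Lefschetz condition, and shows that this condition can be omitted.
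\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact $2n$-dimensional manifold without boundary, endowed with an almost complex structure $J$. Every real $2$-form, and dually every real $2$-current, is the sum of a $J$-invariant and a $J$-anti-invariant part. The closed forms and currents of these two types determine subspaces
$$
H^{+},\,H^{-}\subseteq H^2(M,\R),\qquad H_{+},\,H_{-}\subseteq H_2(M,\R)
$$
of the de Rham cohomology and homology. Following T.-J. Li and W. Zhang \cite{LZ}, one calls $J$ {\em ${\mathcal C}^\infty$ pure and full} if $H^2(M,\R)=H^+\oplus H^-$, and {\em pure and full} if $H_2(M,\R)=H_+\oplus H_-$.

In \cite[Theorem 3.7]{FT} A. Fino and A. Tomassini proved that the first property forces $H_+\cap H_-=0$, and that it implies the second in two cases: when $n=2$, and when the classes in $H^{\pm}$ have harmonic representatives of the corresponding type. By \cite[Theorem 4.1]{FT} the implication also holds if $J$ is calibrated by a symplectic form with the Hard Lefschetz property.

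The proof that $H_+\cap H_-=0$ was reduced to a remark on the pairing between forms and currents in \cite[Proposition 2.5]{LZ} (see also \cite{AT}), and we keep that argument. Our simplification concerns the equality $H_++H_-=H_2(M,\R)$. In \cite{FT} a closed current is first replaced by a smooth form, through de Rham's regularization theorem. For $n>2$ this form is made harmonic by the Hodge theorem, moved to degree two by the star operator, decomposed there, and moved back. The later accounts known to us quote the result \cite{LZ,AT,TWZ} or repeat the argument for the Hard Lefschetz case \cite{ATZ}.

We do not decompose any current. We only check that a cohomology class on which $H_+$ and $H_-$ vanish is zero, and the hypotheses themselves supply the currents to test it with. In the harmonic case one pairs a form with its own two components, so no elliptic equation has to be solved. Proving fullness by looking at an annihilator is a familiar device: it is applied to forms in dimension $4$, together with Hodge theory, in \cite[Theorem 2.3]{DLZ}.

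In Section \ref{prelim} we fix the notation. In Section \ref{main} we prove the theorem of Fino and Tomassini (Theorem \ref{FT}). Section \ref{HLC}, which is not needed for that proof, treats the Hard Lefschetz case. There we also show that $H_++H_-=H_2(M,\R)$ on every compact almost-K\"ahler manifold (Theorem \ref{AK}), a statement that we have not seen in the literature.

\section{Calibrated almost complex structures and currents}\label{prelim}

All forms and currents are real. We write $\Omega^k$ for the Fr\'echet space of smooth $k$-forms on $M$, and we orient $M$ by $J$. We use two facts about de Rham cohomology: it is finite-dimensional, and the pairing $\int_M\alpha\wedge\beta$ between complementary degrees is non-degenerate (Poincar\'e duality). Both follow from the Mayer--Vietoris sequence (see \cite[\S 5]{BT}).

The involution $\alpha\mapsto\alpha(J\cdot,J\cdot)$ has the eigenspace decomposition
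$$
\Omega^2=\Omega^+\oplus\Omega^-,\qquad \alpha=\alpha^++\alpha^-,
$$
where $\Omega^+$ consists of the forms of type $(1,1)$ and $\Omega^-$ of those of type $(2,0)+(0,2)$. Let $H^\pm$ be the space of classes of closed forms in $\Omega^\pm$. In \cite{FT,LZ} these spaces are denoted by $H^{1,1}_J(M)_\R$ and $H^{(2,0),(0,2)}_J(M)_\R$.

An {\em almost symplectic} form is a non-degenerate $2$-form $\omega$, closed or not. It {\em calibrates} $J$ if $g=\omega(\cdot,J\cdot)$ is a $J$-invariant Riemannian metric. We denote the $L^2$ product and norm of $g$ by $(\,,\,)$ and $\|\cdot\|$. Since the above involution is an isometry, $\Omega^+$ and $\Omega^-$ are orthogonal. A form $\alpha$ is {\em harmonic} if $d\alpha=0$ and $d^*\alpha=0$.

A {\em $k$-current} is a continuous linear functional on $\Omega^k$. A $2$-current is {\em closed} if it vanishes on exact forms, and is a {\em boundary} if it equals $S\circ d$ for a $3$-current $S$. The quotient of the closed $2$-currents by the boundaries is $H_2(M,\R)$. A $2$-current has bidimension $(1,1)$ if it vanishes on $\Omega^-$, and bidimension $(2,0)+(0,2)$ if it vanishes on $\Omega^+$. Accordingly, we set
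$$
H_\pm=\left\{[T]\in H_2(M,\R)\ \vert\ T \text{ is closed and vanishes on }\Omega^\mp\right\}.
$$

\begin{definition}[\cite{LZ}]
The structure $J$ is {\em pure} if $H_+\cap H_-=0$ and {\em full} if $H_++H_-=H_2(M,\R)$. It is {\em ${\mathcal C}^\infty$ pure} if $H^+\cap H^-=0$ and {\em ${\mathcal C}^\infty$ full} if $H^++H^-=H^2(M,\R)$.
\end{definition}

We need one classical fact about currents \cite[Theorem $17'$]{dR}, which is also quoted in \cite{FT,LZ}. We include the standard functional-analytic proof (compare \cite{Serre}) only to show that it involves neither regularization nor Hodge theory.

\begin{lemma}[de Rham]\label{deRham}
A $2$-current $T$ which vanishes on all closed $2$-forms is a boundary.
\end{lemma}

\begin{proof}
Let $E$ be a complement of $d\Omega^2$ in the space $Z^3$ of closed $3$-forms; it is finite-dimensional. The continuous surjection $\Omega^2\oplus E\to Z^3$, $(\alpha,e)\mapsto d\alpha+e$, is open by the open mapping theorem. Hence $d\alpha+e\mapsto T(\alpha)$, which is well defined by hypothesis, is continuous on $Z^3$. Any Hahn--Banach extension $S$ to $\Omega^3$ satisfies $T=S\circ d$.
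\end{proof}

Thus evaluation embeds $H_2(M,\R)$ in the dual of the finite-dimensional space $H^2(M,\R)$. In particular, a subspace of $H_2(M,\R)$ whose annihilator in $H^2(M,\R)$ is zero is the whole of $H_2(M,\R)$.

\section{Pure and full almost complex structures and harmonic forms}\label{main}

The following is \cite[Theorem 3.7]{FT}. We leave out the assumption that $J$ is ${\mathcal C}^\infty$ pure, which is not needed.

\begin{theorem}\label{FT}
Let $J$ be a ${\mathcal C}^\infty$ full almost complex structure on a compact $2n$-dimensional manifold $M$, calibrated by an almost symplectic form $\omega$. Then $J$ is pure. It is also full under either of the following conditions:
\begin{enumerate}
\item[(i)] every class in $H^\pm$ has a representative in $\Omega^\pm$ which is harmonic for $g=\omega(\cdot,J\cdot)$;
\item[(ii)] $n=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
An element of $H_+\cap H_-$ vanishes on $H^-+H^+=H^2(M,\R)$, so it is zero by Lemma \ref{deRham}. Hence $J$ is pure.

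For fullness, let $a\in H^2(M,\R)$ be annihilated by $H_+$ and $H_-$. We must show that $a=0$.

(i) Write $a=[\alpha^++\alpha^-]$ with $\alpha^\pm\in\Omega^\pm$ harmonic. The current $(\alpha^\pm,\cdot\,)$ vanishes on $\Omega^\mp$, and it is closed because $d^*\alpha^\pm=0$. Therefore its value on $a$, which is $\|\alpha^\pm\|^2$, is zero. Thus $a=0$.

(ii) Let $\beta\in\Omega^\pm$ be closed. The current $\int_M\beta\wedge\cdot\,$ is closed by Stokes' theorem. It vanishes on $\Omega^\mp$, since a $4$-manifold has no non-zero forms of type $(3,1)$ or $(1,3)$. Therefore $[\beta]\cup a=0$. The classes $[\beta]$ span $H^2(M,\R)$, so $a=0$ by Poincar\'e duality.
\end{proof}

\begin{rem}
Case (i) handles one form at a time, so no fixed metric is required. It is enough that each class in $H^\pm$ have a representative in $\Omega^\pm$ which is harmonic for some $J$-invariant metric, and this metric may depend on the class.
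\end{rem}

\section{The Hard Lefschetz condition}\label{HLC}

Suppose now that $J$ is calibrated by a symplectic form $\omega$, i.e. that $(\omega,J)$ is {\em almost-K\"ahler}. We may assume $n\geq2$, since for $n=1$ one has $\Omega^-=0$ and $J$ is trivially pure and full. Set
$$
Q(\alpha,\beta)=\frac1{(n-2)!}\int_M\alpha\wedge\beta\wedge\omega^{n-2},\qquad \alpha,\beta\in\Omega^2 .
$$
By bidegree, $Q(\Omega^+,\Omega^-)=0$. By Stokes' theorem, $Q$ induces a bilinear form on $H^2(M,\R)$.

The {\em Hard Lefschetz condition} requires that $[\omega]^k:H^{n-k}(M,\R)\to H^{n+k}(M,\R)$ be bijective for $0\leq k\leq n$. Together with Poincar\'e duality, it makes $Q$ non-degenerate on $H^2(M,\R)$. Case (ii) above then applies with $Q(\beta,\cdot\,)$ in place of $\int_M\beta\wedge\cdot\,$, and shows that a ${\mathcal C}^\infty$ full $J$ is pure and full. This proves \cite[Theorem 4.1]{FT}.

Testing against currents with $L^2$ coefficients gives more.

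\begin{theorem}\label{AK}
On a compact symplectic manifold $(M,\omega)$, every almost complex structure $J$ calibrated by $\omega$ is full. In particular, if $J$ is ${\mathcal C}^\infty$ full, then it is pure and full.
\end{theorem}

\begin{proof}
Let $a=[\alpha]\in H^2(M,\R)$ be annihilated by $H_+$ and $H_-$. In the $L^2$ completion of $\Omega^\pm$, let $F^\pm$ be the closure of $\{(d\gamma)^\pm\ \vert\ \gamma\in\Omega^1\}$, and let $\eta^\pm$ be the component of $\alpha^\pm$ orthogonal to $F^\pm$. The current $(\eta^\pm,\cdot\,)$ vanishes on $\Omega^\mp$ and on exact forms. Hence its value on $\alpha$, which is $\|\eta^\pm\|^2$, is zero. So $\alpha^\pm\in F^\pm$, that is,
\begin{equation}\label{inf}
\inf_{\beta\in a}\|\beta^+\|=\inf_{\beta\in a}\|\beta^-\|=0,
\end{equation}
where $\beta$ runs over the smooth representatives of $a$.

For $\psi\in\Omega^-$ one has the pointwise identity $*\psi=\psi\wedge\omega^{n-2}/(n-2)!$ (see \cite[Proposition 1.2.31]{Huy}). Consequently
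\begin{equation}\label{split}
Q(\varphi,\theta)=Q(\varphi^+,\theta^+)+(\varphi^-,\theta^-),\qquad \varphi,\theta\in\Omega^2 .
\end{equation}
By \eqref{inf} we can choose $\alpha_k\in a$ with $\|\alpha_k^+\|\to0$. Fix $\beta\in a$. Since $Q(\alpha_k,\beta-\alpha_k)=0$ and $Q$ is bounded for the $L^2$ norm, \eqref{split} gives
$$
\|\alpha_k^-\|^2=(\alpha_k^-,\beta^-)+Q(\alpha_k^+,\beta^+-\alpha_k^+)
\leq\tfrac12\|\alpha_k^-\|^2+\tfrac12\|\beta^-\|^2+o(1).
$$
Thus $\limsup_k\|\alpha_k^-\|\leq\|\beta^-\|$ for every $\beta\in a$, and \eqref{inf} yields $\|\alpha_k\|\to0$. For every closed $(2n-2)$-form $\sigma$ we obtain
$$
\int_M\alpha\wedge\sigma=\lim_{k\to\infty}\int_M\alpha_k\wedge\sigma=0 .
$$
By Poincar\'e duality $a=0$, so $J$ is full. The last assertion follows from the first part of Theorem \ref{FT}.
\end{proof}

\begin{rem}
If both infima in \eqref{inf} are attained, then $a\in H^+\cap H^-$, and one recovers the fact that almost-K\"ahler structures are ${\mathcal C}^\infty$ pure (\cite[Proposition 3.2]{FT}, \cite[Proposition 2.8]{DLZ}). Our estimate is an approximate version of the proof in \cite{DLZ}. The step leading to \eqref{inf} is an $L^2$ variant of the Hahn--Banach duality used in \cite{LZ}, which goes back to \cite{Su,HL}.
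\end{rem}

\begin{ex}
In \cite{ATZ} an almost-K\"ahler structure which is not ${\mathcal C}^\infty$ full is constructed on the real manifold underlying the Iwasawa manifold. By Theorem \ref{AK} this structure is nevertheless full.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AT} D. Angella, A. Tomassini, On cohomological decomposition of almost-complex manifolds and deformations, {\em J. Symplectic Geom.} {\bf 9} (2011), 403--428.

\bibitem{ATZ} D. Angella, A. Tomassini, W. Zhang, On cohomological decomposability of almost-K\"ahler structures, {\em Proc. Amer. Math. Soc.} {\bf 142} (2014), 3615--3630.

\bibitem{BT} R. Bott, L. W. Tu, {\em Differential Forms in Algebraic Topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{dR} G. de Rham, {\em Differentiable Manifolds}, Grundlehren der mathematischen Wissenschaften 266, Springer, 1984.

\bibitem{DLZ} T. Dr\u{a}ghici, T.-J. Li, W. Zhang, Symplectic forms and cohomology decomposition of almost complex four-manifolds, {\em Int. Math. Res. Not.} (2010), no. 1, 1--17.

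\bibitem{FT} A. Fino, A. Tomassini, On some cohomological properties of almost complex manifolds, {\em J. Geom. Anal.} {\bf 20} (2010), 107--131; arXiv:0811.4765.

\bibitem{HL} R. Harvey, H. B. Lawson, An intrinsic characterization of K\"ahler manifolds, {\em Invent. Math.} {\bf 74} (1983), 169--198.

\bibitem{Huy} D. Huybrechts, {\em Complex Geometry. An Introduction}, Universitext, Springer, 2005.

\bibitem{LZ} T.-J. Li, W. Zhang, Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds, {\em Comm. Anal. Geom.} {\bf 17} (2009), 651--683.

\bibitem{Serre} J.-P. Serre, Un th\'eor\`eme de dualit\'e, {\em Comment. Math. Helv.} {\bf 29} (1955), 9--26.

\bibitem{Su} D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, {\em Invent. Math.} {\bf 36} (1976), 225--255.

\bibitem{TWZ} Q. Tan, H. Wang, J. Zhou, Primitive cohomology of real degree two on compact symplectic manifolds, arXiv:1403.1963.

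\end{thebibliography}
\end{document}
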